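# A short proof of global existence for the critical nonlinear Fokker–Planck equation with weak-$L^p$ drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leccese recently proved that non-negative solutions of $\partial_tu+\operatorname{div}(b\,u^{1+k})=\Delta u$, with $b\in L^\infty_tL^{p,\infty}_x$ and $p>d\ge2$, are global for all bounded integrable data when $k\le k_c=\frac1d-\frac1p$. We give a short, self-contained proof. Let $U(\theta)$ be the supremum of the solution with datum $\theta u_0$. Duhamel's formula and the $L^1$ contraction give $U'\le c_1+c_2U^{k/k_c}$, and this rules out blow-up when $k\le k_c$. No Sobolev inequality and no Moser iteration are needed.

## 1. Introduction

Let $d\ge2$, $d<p\le\infty$ and $k_c=\frac1d-\frac1p$. We consider
$$
\partial_tu+\operatorname{div}\big(b(t,x)\,|u|^ku\big)=\Delta u\quad\text{in }(0,\infty)\times\mathbb R^d,\qquad u(0)=u_0. \tag{1}
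$$
The vector field $b$ is measurable, and we assume only that
$$
B_T:=\operatorname*{ess\,sup}_{0<t<T}\|b(t)\|_{p,\infty}<\infty\qquad\text{for every }T>0 .
$$
Here $\|a\|_{p,\infty}=\sup_{\lambda>0}\lambda\,|\{|a|>\lambda\}|^{1/p}$ and $\|a\|_{\infty,\infty}=\|a\|_\infty$. The constants $C,C_0,C_1,\dots$ depend only on $d$ and $p$.

We use the same notion of solution as [5]. Let $G_t$ be the heat kernel, and let $X_T$ be the space of $u\in C([0,T];L^1(\mathbb R^d))$ with
$$
\|u\|_{\sup}:=\sup_{0\le t\le T}\|u(t)\|_\infty<\infty .
$$
For $F\in L^\infty(0,T;L^1)$, a function $u\in X_T$ *solves* $\partial_tu+\operatorname{div}F=\Delta u$ if
$$
u(t)=G_{t-s}*u(s)-\int_s^t\nabla G_{t-r}*F(r)\,dr \tag{2}
$$
for $s=0$ and all $t\in(0,T]$. By the semigroup property, (2) then holds for all $0\le s<t\le T$.

**Theorem 1.** *Let $0<k\le k_c$ and $0\le u_0\in L^1\cap L^\infty$, with $M=\|u_0\|_1$ and $L=\|u_0\|_\infty>0$. For every $T>0$, problem (1) has a unique solution $u\in X_T$. It is non-negative, has mass $M$, and satisfies*
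$$
\sup_{0\le t\le T}\|u(t)\|_\infty\le L\exp\Big(2+C\,B_T^{1/k_c}\,M\,L^{k/k_c-1}\Big). \tag{3}
$$
*In particular, the solution is global.*

This is the main theorem of Leccese [5, Theorem 1.1], with an explicit constant. It includes the critical exponent $k=k_c$, with no smallness assumption on $u_0$ or $b$.

### Previous work

In one dimension, Guidolin, Schütz, Ziebell and Zingano [3] treated subcritical exponents for bounded Lipschitz drifts. Bianchini and Leccese [1] reached the critical exponent for weak-$L^p$ drifts, using the embedding $H^1(\mathbb R)\subset L^\infty(\mathbb R)$. Related well-posedness results for superlinear drifts are in [2]. For $d\ge2$, global existence up to $k=k_c$ is due to Leccese [5], who also shows that blow-up can occur when $k>k_c$.

The proof in [5] is the only earlier one I know. After the local theory and a comparison principle, it has three parts:

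1. A Moser-type iteration, based on Gagliardo–Nirenberg inequalities in Lorentz spaces, settles $k<k_c$ and reduces $k=k_c$ to an $L^2$ bound.
2. An energy estimate bounds in $L^2$ the difference of two ordered solutions, provided its mass is below a threshold.
3. An induction along the data $\frac jNu_0$ alternates the first two parts. The resulting bound is a tower of exponentials whose height grows with the mass.

### What is new

From [5] I keep the idea of comparing the solutions whose data are multiples of $u_0$. The new observation is that their supremum $U(\theta)$, as a function of the multiple $\theta$, satisfies a closed differential inequality:
$$
U'(\theta)\le 2L+C\,B_T^{1/k_c}M\,U(\theta)^{k/k_c},\qquad U(0)=0 .
$$
This inequality replaces all three parts above. It follows from one application of Duhamel's formula to a linear equation, and it treats subcritical and critical exponents together. It also explains the threshold: the right-hand side grows at most linearly exactly when $k\le k_c$. The mass appears only as a coefficient, so it need not be small.

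Section 2 proves two classical facts, Picard's existence theorem and the $L^1$ contraction, so that no result has to be quoted. Section 3 proves Theorem 1. Section 4, which is not needed for the theorem, uses the same argument to obtain an Osgood criterion for general nonlinearities and the decay rate $t^{-d/2}$ with optimal exponential dependence on the mass.

## 2. Two classical facts

Fix $T>0$ and write $B=B_T$. For $1<q<\infty$, the layer-cake formula gives
$$
\int|a||g|\,dx\le\int_0^\infty\min\big\{\|g\|_1,\ \|g\|_\infty\|a\|_{q,\infty}^q\lambda^{-q}\big\}\,d\lambda
=\frac q{q-1}\,\|a\|_{q,\infty}\|g\|_1^{1-1/q}\|g\|_\infty^{1/q}. \tag{4}
$$
For $q=\infty$ the resulting bound is trivial, with constant $1$.

Put
$$
\alpha=\frac12-\frac d{2p}=\frac{dk_c}2>0 .
$$
Since $\|\nabla G_t\|_1\le Ct^{-1/2}$ and $\|\nabla G_t\|_\infty\le Ct^{-(d+1)/2}$, inequality (4) with $q=p$ yields
$$
\|\nabla G_t*(ag)\|_\infty\le C\,t^{\alpha-1}\|a\|_{p,\infty}\|g\|_\infty, \tag{5}
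$$
$$
\|\nabla G_t*(ag)\|_1\le C\,t^{-1/2}\|a\|_{p,\infty}\big(\|g\|_1+\|g\|_\infty\big). \tag{6}
$$
For (5), apply (4) to $a$ and $\nabla G_t(x-\cdot)$. For (6), apply it to $a$ and $g$.

**Lemma 2 (Picard).** *Let $f:\mathbb R\to\mathbb R$ be globally Lipschitz with $f(0)=0$, and let $v_0\in L^1\cap L^\infty$. Then $\partial_tv+\operatorname{div}(bf(v))=\Delta v$ has a unique solution $v\in X_T$ with $v(0)=v_0$.*

*Proof.* Define
$$
\Gamma v(t)=G_t*v_0-\int_0^t\nabla G_{t-r}*\big(bf(v)\big)(r)\,dr .
$$
By (5) and (6), $\Gamma$ maps $X_T$ into itself. Continuity in time follows from continuity of translations in $L^1$, because $\nabla G\in L^1((0,T)\times\mathbb R^d)$ and $bf(v)\in L^\infty(0,T;L^1)$.

Give $X_T$ the complete norm $\sup_te^{-\gamma t}(\|v(t)\|_1+\|v(t)\|_\infty)$. By (5) and (6), the Lipschitz constant of $\Gamma$ is at most
$$
CB\operatorname{Lip}(f)\int_0^\infty e^{-\gamma r}\big(r^{\alpha-1}+r^{-1/2}\big)\,dr .
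$$
This is less than $1$ for large $\gamma$. ∎

The second fact concerns the linear equation
$$
\partial_tw+\operatorname{div}(aw)=\Delta w,\qquad \|a(t)\|_{p,\infty}\le A\ \text{ for a.e. }t\in(0,T). \tag{7}
$$
It is proved by the usual convex approximation of $|w|$, familiar from conservation laws [4].

**Lemma 3 ($L^1$ contraction).** *If $w\in X_T$ solves (7), then $\|w(t)\|_1\le\|w(0)\|_1$ for $0\le t\le T$.*

*Proof.* Let $Q=(0,T)\times\mathbb R^d$ and $F=aw$. Applying (4) to $|a|^2$ with $q=p/2>1$ shows that $|a|^2|w|\in L^1(Q)$. Hence $F\in L^2(Q)$.

For $\sigma>0$ put $w_\sigma=G_\sigma*w$ and $F_\sigma=G_\sigma*F$. These functions and all their spatial derivatives are bounded in $L^1\cap L^\infty$, uniformly in time. By (2), $w_\sigma$ is Lipschitz in time and $\partial_tw_\sigma=\operatorname{div}(\nabla w_\sigma-F_\sigma)$. With $\eta(z)=\sqrt{z^2+\varepsilon^2}-\varepsilon$, integration by parts gives, for a.e. $t$,
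$$
\frac d{dt}\int\eta(w_\sigma)=\int\eta''(w_\sigma)\big(F_\sigma\cdot\nabla w_\sigma-|\nabla w_\sigma|^2\big)\le\frac14\int\eta''(w_\sigma)|F_\sigma|^2 .
$$
Integrate in time and let $\sigma\to0$. We have $w_\sigma(t)\to w(t)$ in $L^1$ for each $t$, and $F_\sigma\to F$ in $L^2(Q)$. Since $\eta$ is Lipschitz and $\eta''$ is bounded and continuous,
$$
\int\eta(w(t))\le\int\eta(w(0))+\frac14\iint_Q|a|^2\,w^2\eta''(w).
$$
Finally, $z^2\eta''(z)=\varepsilon^2z^2(z^2+\varepsilon^2)^{-3/2}\le\min\{\varepsilon,|z|\}$. As $\varepsilon\downarrow0$, the last integral tends to $0$ by dominated convergence, and $\eta(z)\uparrow|z|$. ∎

## 3. Proof of Theorem 1

We first bound solutions of the linear equation, by the standard device of restarting Duhamel's formula shortly before the time of interest. The exact power of $A$ is what matters.

**Lemma 4.** *If $w\in X_T$ solves (7), then*
$$
\|w\|_{\sup}\le2\|w(0)\|_\infty+C_0\,A^{1/k_c}\|w(0)\|_1 .
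$$

*Proof.* We may assume $A>0$. Let $\tau>0$ and use (2) with $s=\max\{t-\tau,0\}$.

If $t\le\tau$, the first term of (2) is bounded by $\|w(0)\|_\infty$. If $t>\tau$, Lemma 3 bounds it by $\|G_\tau\|_\infty\|w(s)\|_1\le\tau^{-d/2}\|w(0)\|_1$. Estimating the second term by (5), we get
$$
\|w\|_{\sup}\le\|w(0)\|_\infty+\tau^{-d/2}\|w(0)\|_1+C_1A\,\tau^\alpha\|w\|_{\sup}.
$$
Choose $\tau$ so that $C_1A\tau^\alpha=\frac12$, that is, $\tau^{-d/2}=(2C_1A)^{1/k_c}$. The last term is finite and can be absorbed into the left-hand side. ∎

*Proof of Theorem 1.* Put
$$
\kappa=k/k_c\le1,\qquad K=C_0(2B)^{1/k_c}M,\qquad R=L\exp\big(2+KL^{\kappa-1}\big).
$$
Let $f(z)=|z|^kz$, and truncate it by setting $f_R(z)=f(\max\{-R,\min\{z,R\}\})$. Since $k\le1$, the Lipschitz constant of $f_R$ on $[-r,r]$ is at most $2\min\{R,r\}^k$.

For $\theta\in[0,1]$, Lemma 2 gives a solution $u_\theta\in X_T$ of
$$
\partial_tu_\theta+\operatorname{div}\big(bf_R(u_\theta)\big)=\Delta u_\theta,\qquad u_\theta(0)=\theta u_0 .
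$$
Set $U(\theta)=\|u_\theta\|_{\sup}$. Then $U(0)=0$.

Take $\theta,\theta'\in[0,1]$. The difference $w=u_\theta-u_{\theta'}$ solves (7), with $w(0)=(\theta-\theta')u_0$ and
$$
a=b\,\frac{f_R(u_\theta)-f_R(u_{\theta'})}{u_\theta-u_{\theta'}}\qquad(a=0\text{ where }w=0).
$$
We may take $A=2Bm^k$, where $m=\min\{R,\max\{U(\theta),U(\theta')\}\}$. Lemma 4 then gives
$$
|U(\theta)-U(\theta')|\le\|w\|_{\sup}\le\big(2L+Km^\kappa\big)\,|\theta-\theta'| . \tag{8}
$$
Since $m\le R$, the function $U$ is Lipschitz. Divide (8) by $|\theta-\theta'|$ and let $\theta'\to\theta$. For a.e. $\theta$ we obtain
$$
U'\le2L+KU^\kappa\le\big(2+KL^{\kappa-1}\big)(L+U). \tag{9}
$$
The second inequality uses $U^\kappa\le(L+U)^\kappa\le L^{\kappa-1}(L+U)$, which holds because $\kappa\le1$. Integrating $(\log(L+U))'$ over $[0,1]$ gives
$$
L+U(1)\le L\exp\big(2+KL^{\kappa-1}\big)=R .
$$
Thus $|u_1|\le R$, and so $f_R(u_1)=f(u_1)$. Hence $u=u_1$ solves (1) on $[0,T]$ and satisfies (3).

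Any two solutions of (1) in $X_T$ solve the same truncated problem once the truncation level is large enough, so they coincide by Lemma 2. In particular, the solutions for different $T$ agree and define a global solution.

Integrating (2) in $x$ gives $\int u(t)=M$. Lemma 3 with $a=b|u|^k$ gives $\int|u(t)|\le M$. Therefore $u\ge0$. ∎

## 4. Two by-products

### An Osgood criterion

The proof used the nonlinearity only through its local Lipschitz constant, so it extends slightly beyond the critical power.

**Proposition 5.** *Let $\ell:[0,\infty)\to(0,\infty)$ be continuous and non-decreasing, with*
$$
\int_0^\infty\ell(r)^{-1/k_c}\,dr=\infty .
$$
*Let $f:\mathbb R\to\mathbb R$ satisfy $f(0)=0$ and be $\ell(r)$-Lipschitz on $[-r,r]$ for every $r$. Then for all $u_0\in L^1\cap L^\infty$ and $T>0$, the equation $\partial_tu+\operatorname{div}(bf(u))=\Delta u$ has a unique solution in $X_T$ with datum $u_0$.*

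*Proof.* Uniqueness follows as before, and for existence we may assume $u_0\ne0$. Put $h(r)=2L+C_0M(B\ell(r))^{1/k_c}$. Since $\ell\ge\ell(0)>0$, the function $h$ is at most a constant multiple of $\ell^{1/k_c}$. So there is an $R$ with $\int_0^Rdr/h(r)=1$.

Truncate $f$ at this level. The argument for (8) and (9) shows that $U$ is Lipschitz and that $U'\le h(U)$ a.e. Hence $\int_0^{U(1)}dr/h(r)\le1$, which means $U(1)\le R$. ∎

For example, $f(z)=z\,\big(|z|\log(e+|z|)\big)^{k_c}$ is allowed.

### Decay

For $k=k_c$ and $\sup_TB_T<\infty$, Leccese [5, Theorem 1.3(2)] proved that $\|u(t)\|_\infty=O(t^{-d/2})$. Adding a time weight to our argument gives this with an explicit constant.

**Proposition 6.** *If $k=k_c$, the solution in Theorem 1 satisfies*
$$
\|u(t)\|_\infty\le CM\exp\big(CB_T^{1/k_c}M\big)\,t^{-d/2}\qquad(0<t\le T). \tag{10}
$$

*Proof.* Let $u_\theta$ solve (1) with datum $\theta u_0$, and put
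$$
V(\theta)=\sup_{0<t\le T}t^{d/2}\|u_\theta(t)\|_\infty .
$$
By Theorem 1, $V$ is bounded on $[0,1]$. Let $w=u_\theta-u_{\theta'}$, $W=\sup_{0<t\le T}t^{d/2}\|w(t)\|_\infty$ and $m=\max\{V(\theta),V(\theta')\}$. Then $w$ solves a linear equation (7) whose drift also satisfies $\|a(r)\|_{p,\infty}\le2Bm^{k_c}r^{-\alpha}$.

Use (2) with $s=(1-\rho)t$, where $0<\rho\le\frac12$. Lemma 3 and (5) give
$$
W\le\rho^{-d/2}M|\theta-\theta'|+C_2Bm^{k_c}\rho^\alpha\,W .
$$
Choose $\rho^{-d/2}=2^{d/2}+(2C_2B)^{1/k_c}m$. The last term is then at most $W/2$, so
$$
|V(\theta)-V(\theta')|\le W\le CM\big(1+B^{1/k_c}m\big)|\theta-\theta'| .
$$
Thus $V$ is Lipschitz, $V(0)=0$, and $V'\le CM(1+B^{1/k_c}V)$ a.e. Integrating over $[0,1]$ gives (10). ∎

The exponential dependence on $M$ in (10) cannot be improved. To see this, let $0<\varepsilon\le\frac12$ and set
$$
g(y)=\big(\min\{1,\max\{\varepsilon,|y|\}\}\big)^{-d},\qquad\phi=e^{-|y|^2/4}g,\qquad\beta=\phi^{-k_c}\,\nabla\log g .
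$$
Then $\beta\phi^{1+k_c}=\nabla\phi+\frac12y\phi$. It follows that
$$
u(t,x)=(1+t)^{-d/2}\phi\Big(\frac x{\sqrt{1+t}}\Big)
$$
solves (1), with $k=k_c$, for the field
$$
b(t,x)=(1+t)^{-d/(2p)}\beta\Big(\frac x{\sqrt{1+t}}\Big).
$$
The function $\beta$ is supported in $\{\varepsilon\le|y|\le1\}$, where $|\beta|\le C|y|^{dk_c-1}=C|y|^{-d/p}$. Hence $|b(t,x)|\le C|x|^{-d/p}$, and $B_T\le C$ uniformly in $T$ and $\varepsilon$. The mass $M$ is comparable to $\log(1/\varepsilon)$, while
$$
\lim_{t\to\infty}t^{d/2}\|u(t)\|_\infty=\varepsilon^{-d}\ge e^{M/C}.
$$
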